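\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\Fix}{{\rm Fix}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cS}{{\cal S}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fm}{{\mathfrak m}}

\begin{document}

\title{The number of periodic points\\ of a polarized endomorphism\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We count the periodic points of a polarized endomorphism $f$ of a projective variety in characteristic $p>0$ without multiplicities. We prove that the number of distinct points of period at most $n$ lies between two positive constant multiples of $(\deg f)^n$. In particular, the Artin--Mazur zeta function has radius of convergence $1/\deg f$. No assumption is made on the dimension, on the singularities or on the separability of $f$.

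We deduce this from a lower bound, of the optimal order, for the degree of a hypersurface containing the fixed points of an iterate. We also obtain an equidistribution theorem for periodic points over function fields.
\end{abstract}

\section*{Introduction}

\subsection*{0.1 The aim of this paper}

Let $k$ be an algebraically closed field of characteristic $p>0$ and $X$ be an integral projective variety of dimension $d\ge1$ over $k$. An endomorphism $f\colon X\to X$ is {\em polarized} by an ample invertible sheaf $L$ if $f^*L\simeq L^{q}$ for an integer $q\ge2$. It is then finite of degree $q^d$. Every non-constant non-invertible endomorphism of ${\mathbf P}^d$ is an example.

Let $\Fix(f^n)\subset X(k)$ be the finite set of fixed points of the $n$-th iterate. Intersection theory gives $\sharp\Fix(f^n)=O(q^{dn})$. Our aim is the opposite inequality
$$\sharp\Fix(f^n)\ge c\cdot q^{dn}\leqno{(0.1)}$$
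with $c>0$, for a set of integers $n$ with bounded gaps.

\subsection*{0.2 Counting with and without multiplicities}

In characteristic $0$, most periodic points are simple. For ${\mathbf P}^d$ this follows from the equidistribution of repelling points due to Briend and Duval \cite{BD1}; see \cite{DNT} for more general maps.

In characteristic $p$, an iterate may be wildly ramified at all of its fixed points at once. For $f(x)=x+h(x^p)$ on ${\mathbf P}^1$, with $h$ a non-constant polynomial, every finite fixed point of every iterate has multiplicity at least $p$. For $f(x)=x+x^p$ and $n$ a power of $p$, we have $f^n(x)=x+x^{p^n}$ and
$$\Fix(f^n)=\{0,\infty\}.\leqno{(0.2)}$$
So the intersection number of the graph with the diagonal gives no useful lower bound for $\sharp\Fix(f^n)$, and (0.1) cannot hold for all $n$.

The numbers $\sharp\Fix(f^n)$ define the zeta function of Artin and Mazur \cite{AM},
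$$\zeta_f(T)=\exp\Bigl(\sum_{n\ge1}\sharp\Fix(f^n)\frac{T^n}n\Bigr).$$
They have been computed for maps that come from algebraic groups, by Bridy \cite{Br} on ${\mathbf P}^1$ and by Byszewski, Cornelissen and Houben \cite{BC}, \cite{BCH} in higher dimension. For other maps in arbitrary dimension, the results known to us are qualitative. Fakhruddin \cite{Fa} proved that the periodic points of a polarized endomorphism are Zariski dense, and Xie \cite{Xie} extended this to cohomologically hyperbolic maps. Hutz \cite{Hu} studied the behaviour of multiplicities under iteration and the existence of points of large period.

\subsection*{0.3 The results}

Let $a_n\ge1$ be the least integer $a$ such that a non-zero section of $L^a$ vanishes on the set $\Fix(f^n)$.

\medskip\noindent
{\bf Theorem 1} (Theorem \ref{main}, Corollary \ref{count}.1)
{\em There exists an integer $m\ge1$ with the following property. For every $e\ge0$, there exists $c>0$ such that
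$$a_n\ge c\cdot q^n\qquad\text{and}\qquad\sharp\Fix(f^n)\ge c\cdot q^{dn}$$
for all positive multiples $n$ of $m$ with $\ord_pn\le e$.}

\medskip
The condition on $\ord_pn$ is necessary by (0.2). One can take for $m$ the length of any cycle contained in a certain dense open subset of $X$. We do not know whether $m=1$ is always possible. This restriction has no effect on the next statement.

\medskip\noindent
{\bf Theorem 2} (Corollary \ref{count}.3)
{\em There exist $C>c>0$ such that, for all large $n$, the number of distinct periodic points of period at most $n$ lies between $c\cdot q^{dn}$ and $C\cdot q^{dn}$. The radius of convergence of $\zeta_f$ is $q^{-d}$.}

\medskip
For the large integers $n$ in Theorem 1, the number of cycles of exact length $n$ has the order $q^{dn}/n$ (Corollary \ref{count}.2). If $f$ is defined over the function field of a curve, the sets $\Fix(f^n)$ for these $n$ are equidistributed at every place (Corollary \ref{equi}).

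\subsection*{0.4 The method}

We start from a single periodic point $x_0$ in general position, of period $m$. Its multiplicity for $f^n$ is at most a constant $\mu$ when $m\mid n$ and $\ord_pn\le e$. The problem is to transfer this bound to a positive proportion of the fixed points.

Having multiplicity at most $\mu$ is an open condition on the $\mu$-jet of $f^n$. We form the Zariski closure of the jets of the iterates. It is a scheme over $X\times X$ that is invariant under $f\times f$, and a count of inverse images shows that it is flat over $(x_0,x_0)$, whatever $\mu$ may be. The open condition therefore holds on a component of its fiber at the generic point of the diagonal.

This component saves a fixed proportion of the linear conditions in the construction of an auxiliary section. Multiplying that section by a power of a section vanishing on $\Fix(f^n)$, we obtain a section that vanishes to high order along the fixed scheme. If $a_n$ is small, its degree contradicts B\'ezout's theorem.

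Several ingredients are borrowed. The closure of jets is a variant of the groupoid of Malgrange \cite{Ma}, \cite{Ca}. The auxiliary section is in the spirit of Stepanov \cite{St}. The count of inverse images follows that of inverse branches in \cite{BD2}. Lemma \ref{local} is a valuative form of the estimates for multiplicity operators of Gabrielov and of Binyamini and Novikov \cite{BN}. The two lemmas in Section \ref{sscycle} are proved by the arguments of Fakhruddin \cite{Fa} and of Shub and Sullivan \cite{SS}.

\subsection*{0.5 Plan of the paper}

Section \ref{sdeg} contains the degree estimates. In Section \ref{sper} we choose $x_0$ and prove that invariant sheaves are free at $(x_0,x_0)$. Section \ref{smult} relates jets to multiplicities. In Section \ref{saux} we construct the auxiliary section and prove the theorems.

\tableofcontents

\section{Degree estimates}\label{sdeg}

We bound the fibers of the iterates in Section \ref{ssfib} and the order of vanishing along the fixed points in Section \ref{ssbez}.

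Throughout, $(X,f,L)$ is as in 0.1. Replacing $L$ by a power does not increase $a_n$, so we assume that $L$ is very ample. We write $(L^d)$ for the degree of $X$, $X^{\rm sm}$ for the smooth locus, $K=k(X)$ for the function field, $\Delta\colon X\to X\times X$ for the diagonal and $\eta\in X\times X$ for its generic point. We put $\Gamma_n=(1,f^n)\colon X\to X\times X$, and $Z_n=\Gamma_n^{-1}(\Delta(X))$ is the fixed scheme of $f^n$. Points are not assumed closed unless we say so.

\subsection{Fibers of the iterates}\label{ssfib}

\begin{lm}\label{fiber}
Let $B\subsetneqq X$ be a closed subscheme. There exists $C>0$ such that
$$\dim_{\kappa(\xi)}\bigl(f^j_*\cO_B\otimes\kappa(\xi)\bigr)\le Cq^{j(d-1)}$$
for all $j\ge0$ and all $\xi\in X$.
\end{lm}

{\it Proof.}
Choose $a>d$ such that $H^i(B,L^b)=0$ for $i>0$ and $b\ge a-d$. For $i>0$ we have
$H^i(X,f^j_*\cO_B\otimes L^{a-i})=H^i(B,L^{(a-i)q^j})=0$.
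By Castelnuovo--Mumford regularity, $f^j_*\cO_B\otimes L^a$ is globally generated. Its fibers have dimension at most $h^0(B,L^{aq^j})=O(q^{j(d-1)})$.
\qed

\begin{cor}\label{dense}
A non-empty open subset of $X\times X$ meets $\Gamma_n(X)$ for all large $n$.
\end{cor}

{\it Proof.}
Let $\Sigma$ be the complement and choose a closed point $y$ such that the fiber $B=\Sigma\cap(X\times y)$ is different from $X$. If $\Gamma_n(X)\subset\Sigma$, the scheme $f^{-n}(y)$ is contained in $B$. Its length is at least $q^{nd}$, so Lemma \ref{fiber} bounds $n$.
\qed

\subsection{A B\'ezout inequality}\label{ssbez}

By a general linear projection, we fix a finite and generically \'etale morphism $\pi\colon X\to{\mathbf P}^d$ with $\pi^*\cO(1)=L$. Let $\fb\subset\cO_{X\times X}$ be the ideal of $X\times_{{\mathbf P}^d}X$. It is contained in the ideal ${\cal I}_\Delta$ of the diagonal and is equal to it at $\eta$. For $n\ge1$, let $\fb_n\subset\cO_X$ be the ideal generated by its pull-back by $\Gamma_n$, and let $Z'_n\supset Z_n$ be the corresponding subscheme. The diagonal of ${\mathbf P}^d$ is defined by forms of bidegree $(1,1)$, so $\fb_n\otimes L^{q^n+1}$ is globally generated.

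An {\em arc} is a $k$-morphism $\gamma\colon{\rm Spec}\ k[[\tau]]\to X$. We write $\ord_\gamma$ for the order of the pull-back of a section or of an ideal.

\begin{lm}\label{bezout}
{\rm 1.} The scheme $Z'_n$ is finite. For a closed subset $Y\subset X$ of dimension $i$, we have $\sharp(Y\cap Z'_n)=O(q^{ni})$.

{\rm 2.} Let $M\ge1$ and let $G$ be a non-zero section of $L^a$. Assume $\ord_\gamma G\ge M\cdot\ord_\gamma\fb_n$ for every arc with $\ord_\gamma\fb_n<\infty$. Then
$$a\ge Mq^n(1+q^{-n})^{1-d}.$$
\end{lm}

{\it Proof.}
1. On a curve in $Z'_n$ we would have $\pi f^n=\pi$ and hence $q^n\deg L=\deg L$, which is impossible. We may assume $Y$ irreducible. Then $i$ general sections of $\fb_n\otimes L^{q^n+1}$ cut $Y$ in a finite set containing $Y\cap Z'_n$, with at most $(q^n+1)^i\deg Y$ points.

2. Let $\widetilde X$ be the normalization of the blow-up of $\fb_n$, and $E$ be the exceptional Cartier divisor. As a rational section of $L^a(-ME)$ on $\widetilde X$, the section $G$ has no pole. Otherwise an arc through a general closed point of a polar divisor, not contained in $E$, would contradict the assumption. The class $(q^n+1)L-E$ is nef and $E$ lies over a finite set. Hence
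$$0\le(aL-ME)\cdot\bigl((q^n+1)L-E\bigr)^{d-1}=a(q^n+1)^{d-1}(L^d)-M\epsilon_n,$$
where $\epsilon_n=-(-E)^d$ is the sum of the Samuel multiplicities of $\fb_n$. By \cite[4.3, 7.1]{Fu}, $\epsilon_n$ is the degree of the pull-back of the diagonal by $(\pi,\pi f^n)\colon X\to{\mathbf P}^d\times{\mathbf P}^d$. So $\epsilon_n=(L^d)\sum_{i=0}^dq^{ni}\ge(L^d)q^{nd}$.
\qed

\section{Periodic points in general position}\label{sper}

To cover inseparable maps, we isolate in Section \ref{ssst} the part of a jet on which $f$ is invertible. For separable $f$, this is the whole jet on a dense open subset. The main result of the section is Corollary \ref{free}. The cycles to which it applies are produced in Section \ref{sscycle}.

\subsection{Stable images}\label{ssst}

Let $\cE$ be a coherent sheaf on $X$, locally free on $X^{\rm sm}$, and let $\varphi\colon f^*\cE\to\cE$ be a linear map. Its iterates $\varphi_j\colon f^{j*}\cE\to\cE$ satisfy $\varphi_{i+j}=\varphi_i\circ f^{i*}\varphi_j$. Their images decrease with $j$.

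\begin{df}
The {\rm stable rank} $r(\cE)$ is the minimum of the generic ranks of the $\varphi_j$. We fix $j_1$ at which it is attained and put $\cE^{\rm st}={\rm Im}\ \varphi_{j_1}$. A point $\xi\in X$ is {\rm $\cE$-regular} if, for every $j\ge0$, we have $f^j(\xi)\in X^{\rm sm}$ and $\varphi_j\otimes\kappa(\xi)$ has rank at least $r(\cE)$.
\end{df}

The map $\varphi$ sends $f^*\cE^{\rm st}$ to $\cE^{\rm st}$. The generic point of $X$ is $\cE$-regular, and so is the image by $f$ of an $\cE$-regular point.

\begin{lm}\label{stable}
Let $\xi$ be $\cE$-regular and $j\ge j_1$. Near $\xi$, the sheaf $\cE^{\rm st}$ is a direct summand of $\cE$ equal to ${\rm Im}\ \varphi_j$, and $\varphi\colon f^*\cE^{\rm st}\to\cE^{\rm st}$ is an isomorphism.
\end{lm}

{\it Proof.}
Near $\xi$, the map $\varphi_j$ is a map of locally free sheaves of constant rank $r(\cE)$ on a reduced scheme. Its image is a direct summand of this rank, and therefore agrees with that of $\varphi_{j_1}$. The case $j=j_1+1$ shows that $f^*\cE^{\rm st}\to\cE^{\rm st}$ is a surjection between locally free sheaves of the same rank.
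\qed

We apply this to $\Omega=\Omega^1_{X/k}$ and to the sheaf of principal parts $\cP^\mu=\cP^\mu_X=\cO_{X\times X}/{\cal I}_\Delta^{\mu+1}$, with the maps $\varphi$ defined by functoriality. We regard $\cP^\mu$ as an $\cO_X$-algebra by the first projection. Its fiber at a closed point $x$ is $\cO_{X,x}/\fm_x^{\mu+1}$.

\begin{lm}\label{jetreg}
An $\Omega$-regular point is $\cP^\mu$-regular for every $\mu$.
\end{lm}

{\it Proof.}
On $X^{\rm sm}$, the sheaf $\cP^\mu$ has a filtration compatible with $\varphi$, with graded pieces ${\rm Sym}^i\Omega$ for $0\le i\le\mu$. So at an $\Omega$-regular point, each $\varphi_j$ has rank at least $\binom{r(\Omega)+\mu}\mu$ on $\cP^\mu$.

This number is $r(\cP^\mu)$, because the stable rank is additive in exact sequences. Indeed, extend scalars to the direct limit of $K\to K\to\cdots$ under $f^*$. Then $\varphi$ becomes an endomorphism of a vector space, semi-linear for an automorphism of the field, and the stable rank is the dimension of the bijective part in its Fitting decomposition.
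\qed

For an open subset $U\subset X$, we put $U_\infty=\bigcap_{j\ge0}f^{-j}(U)$.

\begin{df}
A dense open subset $U$ is {\rm admissible} if $U\cup f(U)\subset X^{\rm sm}$ and every point of $U_\infty$ is $\Omega$-regular.
\end{df}

Admissible subsets exist. It is enough to take $U$ so small that $X$ is smooth and $\Omega^{\rm st}$ is locally a direct summand along $U\cup f(U)$, and that $f^*\Omega^{\rm st}\to\Omega^{\rm st}$ is an isomorphism on $U$. The finite morphism $f$ is flat on an admissible subset.

\subsection{Invariant ideals}

It is essential that the open subset $V$ in the next proposition is independent of the ideal.

\begin{pr}\label{ideal}
Let $U$ be admissible and put $B=f(X\setminus U)$. There exists $j_0$ such that the dense open subset $V=U\setminus\bigcup_{j<j_0}f^j(B)$ has the following property.

Let ${\cal F}\subset\cO_X$ be a non-zero coherent ideal such that ${\cal F}_\xi={\cal F}_{f(\xi)}\cO_{X,\xi}$ for every $\xi\in U_\infty$. Then ${\cal F}_x=\cO_{X,x}$ at every periodic closed point $x$ whose cycle is contained in $V$.
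\end{pr}

{\it Proof.}
Let $C$ be the constant of Lemma \ref{fiber} for $B$, and choose $j_0$ with $C\sum_{j\ge j_0}q^{-j}\le\frac12$. Suppose that $x$ lies in the subscheme $Y$ defined by ${\cal F}$.

For $\xi\in U_\infty$, flatness gives
\begin{equation}
{\rm length}\ \cO_{Y,\xi}={\rm length}\ \cO_{Y,f(\xi)}\cdot{\rm length}\ \cO_{X,\xi}/\fm_{f(\xi)}\cO_{X,\xi}.
\label{len}
\end{equation}
So $f$ preserves the finite set of generic points of $Y$ that specialize to a point of the cycle of $x$; all of them lie in $V_\infty$. Let $\xi$ be a periodic element of this set. By (\ref{len}), we have $\fm_{f(\xi_1)}\cO_{X,\xi_1}=\fm_{\xi_1}$ for every $\xi_1$ in its cycle.

Let $E_j$ be the set of $\xi'\in U_\infty$ with $f^j(\xi')=\xi$. We claim that
\begin{equation}
f^{j*}\fm_\xi\cdot\cO_{X,\xi'}=\fm_{\xi'}\qquad\text{for }\xi'\in E_j.
\label{unram}
\end{equation}
As $k$ is perfect, $N=\fm_\xi/\fm_\xi^2$ is a subspace of $\Omega\otimes\kappa(\xi)$. If $f^i(\xi)=\xi$, then $f^{i*}\fm_\xi$ generates $\fm_\xi$, so $N$ lies in the image of $\varphi_i$. Taking $i$ large, we obtain $N\subset\Omega^{\rm st}\otimes\kappa(\xi)$. By Lemma \ref{stable}, the composition
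$$N\otimes\kappa(\xi')\to\fm_{\xi'}/\fm_{\xi'}^2\to\Omega\otimes\kappa(\xi')$$
is then injective. The first two spaces have the same dimension, which proves (\ref{unram}).

We put $e_j=\sum_{\xi'\in E_j}[\kappa(\xi'):\kappa(\xi)]$. If $\xi'\in E_j$ is not in $B$, the whole fiber $f^{-1}(\xi')$ lies in $E_{j+1}$. This fiber has degree $q^d$ and is reduced by (\ref{unram}). For $j<j_0$ the set $E_j$ does not meet $B$, so $e_{j_0}=q^{j_0d}$. For all $j$, Lemma \ref{fiber} gives
$$e_{j+1}\ge q^d\bigl(e_j-Cq^{j(d-1)}\bigr).$$
Therefore $e_j\ge\frac12q^{jd}$ for $j\ge j_0$. But $E_j\subset Y$ by (\ref{len}), so Lemma \ref{fiber} for $Y$ gives $e_j=O(q^{j(d-1)})$. This is a contradiction.
\qed

\begin{cor}\label{free}
Let $U$ be admissible. There exists a dense open subset $V\subset U$ with the following property. Let $\cS$ be a coherent sheaf on $X\times X$ such that $(f\times f)^*\cS\simeq\cS$ on $U'\times U'$, for an open subset $U'\supset U_\infty$. Then $\cS$ is free at $(x,x)$ for every periodic closed point $x$ whose cycle is contained in $V$.
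\end{cor}

{\it Proof.}
The endomorphism $f\times f$ is polarized by $L\boxtimes L$, and $U\times U$ is admissible for it. The open subset given by Proposition \ref{ideal} for $U\times U$ has the form $V\times V$. Let $r$ be the generic rank of $\cS$. The $r$-th Fitting ideal of $\cS$ is non-zero and satisfies the assumption of the proposition. So the stalk of $\cS$ at $(x,x)$ is generated by $r$ elements. A module of rank $r$ over a domain with $r$ generators is free.
\qed

\subsection{Cycles and their multiplicities}\label{sscycle}

We use the following theorem of Hrushovski \cite{Hr}, proved geometrically by Varshavsky \cite{Va}. Let $Y$ be a geometrically irreducible variety over a finite field and $C\subset Y\times Y$ be a geometrically irreducible locally closed subvariety dominating both factors. Then $C$ has a geometric point $(y,F(y))$ for some positive power $F$ of the Frobenius endomorphism.

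\begin{lm}\label{cycle}
Every dense open subset $V\subset X$ contains a cycle of closed points.
\end{lm}

{\it Proof.}
We may assume $V$ smooth. We spread out $(X,f,L,V)$ over a finitely generated subring $R\subset k$, so that $X_R$ is projective and flat with geometrically integral fibers, $f$ is polarized on each fiber, and $V_R\to{\rm Spec}\ R$ is smooth and surjective.

In a closed fiber, the theorem above gives a geometric point $y$ of $V_R$ with $f(y)=F(y)$. Then $f^j(y)=F^j(y)$ for all $j$. So $y$ is periodic, say of period $m$, and its cycle lies in $V_R$. The fixed scheme of $f^m$ on $X_R$ is proper and quasi-finite over $R$, and it is defined near $y$ by $d$ equations in $V_R$. An irreducible component through $y$ has dimension at least $\dim R$ and hence dominates ${\rm Spec}\ R$. A $k$-point of its generic fiber has its cycle in $V$.
\qed

\begin{lm}\label{shub}
Let $x\in X^{\rm sm}$ be a closed point of period $m$ and let $e\ge0$. The length of $\cO_{Z_n,x}$ is bounded when $n$ runs through the positive multiples of $m$ with $\ord_pn\le e$.
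\end{lm}

{\it Proof.}
In formal coordinates $z$ at $x$, let $h$ be a map fixing the origin. We have
$$h^b(z)-z=\sum_{i<b}\bigl(h^i(h(z))-h^i(z)\bigr)=A(z)\,(h(z)-z)$$
for a matrix $A$ with $A(0)=\sum_{i<b}(dh)^i$. Suppose that $p\nmid b$ and that no eigenvalue $\lambda\ne1$ of $dh$ satisfies $\lambda^b=1$. Then $A$ is invertible, and $h$ and $h^b$ have the same fixed scheme.

Let $N$ be a common multiple of the orders of those eigenvalues of $d(f^m)$ at $x$ that are roots of unity. Write $n/m=ab$ with $a=\gcd(n/m,Np^e)$. The above applies to $h=f^{ma}$, and $a$ takes finitely many values.
\qed

\section{Jets and multiplicities}\label{smult}

The main result, Proposition \ref{operator}, provides polynomials in the jet of $f^n$ that detect fixed points of multiplicity at most $\mu$ and nearly vanish on the rest of the fixed scheme. It rests on the local estimate in Section \ref{ssloc}.

\subsection{A local estimate}\label{ssloc}

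\begin{lm}\label{local}
Let $A$ be a finite local $k$-algebra with maximal ideal $\fm$ and let $\mu\ge1$. Let $A\to k[\tau]/(\tau^b)$ be a $k$-homomorphism such that the image of $\fm$ generates $(\tau^\alpha)$, with $\alpha<b$. Put $Q=\cP^\mu_A\otimes_Ak[\tau]/(\tau^b)$. If $\tau^\beta Q$ is generated by $\mu$ elements over $k[[\tau]]$, then
$$b\le\beta+\mu\max(\alpha,\beta).$$
\end{lm}

{\it Proof.}
Write $A=k[z_1,\ldots,z_s]/(F_1,\ldots,F_l)$ with $z_i\in\fm$, and lift the image of $z_i$ to $z_i(\tau)\in\tau k[\tau]$. Then $Q=k[[\tau]][y_1,\ldots,y_s]/J$, where $J$ is generated by $\tau^b$, the $F_j(z(\tau)+y)$ and the monomials of degree $\mu+1$ in $y$.

For real $\lambda\ge1$, let $v_\lambda$ be the monomial valuation of $k[[\tau,\tau']]$ with $v_\lambda(\tau)=1$ and $v_\lambda(\tau')=\lambda$. We substitute $y_i=z_i(\tau+\tau')-z_i(\tau)$. The function $\lambda\mapsto\min_iv_\lambda(y_i)$ is continuous, takes the value $\alpha$ at $1$ and tends to infinity. Given an irrational number $r>\max(\alpha,\beta)$, we can therefore choose $\lambda$ and the numbering so that $\min_iv_\lambda(y_i)=v_\lambda(y_1)=r$. Since $(\tau+\tau')^b$ divides $F_j(z(\tau+\tau'))$, every element of $J$ has value at least $\min(b,(\mu+1)r)$.

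Every submodule of $\tau^\beta Q$ is generated by $\mu$ elements. So there are $c_0,\ldots,c_\mu\in k[[\tau]]$, one of them a unit, with $\tau^\beta\sum_ic_iy_1^i\in J$. As $r$ is irrational, the non-zero terms of the sum have distinct values. Hence this element has value at most $\beta+\mu r$, which is less than $(\mu+1)r$. We conclude $b\le\beta+\mu r$, and we let $r$ decrease to $\max(\alpha,\beta)$.
\qed

\subsection{Polynomials in the jets}\label{sspol}

We fix an admissible subset $U$ and $\mu\ge1$. We put $\cB=(\cP^\mu)^{\rm st}={\rm Im}\ \varphi_{j_1}$. It is an $\cO_X$-subalgebra of $\cP^\mu$. By Lemmas \ref{stable} and \ref{jetreg}, there is an open subset $U'$ with $U_\infty\subset U'\subset U$ such that $\cB$ is locally a direct summand of $\cP^\mu$ along $U'\cup f(U')$ and $\varphi\colon f^*\cB\to\cB$ is an isomorphism on $U'$.

We put $\cB^\vee={\cal H}om(\cB,\cO_X)$ and define an algebra on $X\times X$ by
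$$\cA={\rm Sym}(\cB^\vee\boxtimes\cB).$$
Let $\cA_t\subset\cA$ be the coherent subsheaf of elements of degree at most $t$. Evaluation at the jet of $f^n$ is the algebra homomorphism
$${\rm ev}_n\colon\Gamma_n^*\cA\to\cO_X,\qquad\lambda\boxtimes\sigma\mapsto\lambda(\varphi_n(f^{n*}\sigma)).$$
For a subsheaf $\cH\subset\cA$, we write ${\rm ev}_n(\cH)$ for the ideal generated by its image.

\begin{pr}\label{operator}
Let $x_0\in U_\infty$ be a closed point. There exist $\ell\ge1$ and a coherent subsheaf $\cH\subset\cA_\ell$ satisfying the following for all $n>j_1$.

{\rm 1.} Let $H$ be a section of a power of $L$ vanishing on $\Fix(f^n)$. For every arc with $\ord_\gamma\fb_n<\infty$, we have
$$\ord_\gamma\fb_n\le\ord_\gamma{\rm ev}_n(\cH)+\mu\cdot\ord_\gamma H.$$

{\rm 2.} Assume $f^n(x_0)=x_0$ and ${\rm length}\ \cO_{Z_n,x_0}\le\mu$. Then there is a section $g$ of $\cA_\ell$ near $(x_0,x_0)$ such that $g\in\cH_\eta$ and ${\rm ev}_n(g)(x_0)\ne0$.
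\end{pr}

{\it Proof.}
Let $r$ be the rank of $\cB$. For suitable $a,a'$, we choose global sections $\sigma_1,\ldots,\sigma_r$ of $\cB\otimes L^a$ forming a basis at $x_0$. Clearing the denominators of the dual basis, we obtain maps $\lambda_i\colon\cB\to L^{a'}$ and a section $\theta$ of $L^{a+a'}$ with $\theta(x_0)\ne0$ such that
\begin{equation}
\sum_i\lambda_i(\sigma)\sigma_i=\theta\sigma\qquad\text{for all local sections }\sigma\text{ of }\cB.
\label{dual}
\end{equation}
From now on we trivialize $L$ locally. Consider the $r\times r^2$ matrix with entries
$$c_{i,(j,l)}=\lambda_i(\sigma_j\cdot{})\otimes\sigma_l-\lambda_i(\sigma_j\sigma_l)$$
in $\Delta^*\cA_1$. Put $\nu=\max(r-\mu,0)$. Let $\cH_0\subset\cA_\nu$ be the inverse image of the subsheaf of $\Delta^*\cA_\nu$ generated by the products of $\theta$ with the minors of size $\nu$; a minor of size $0$ is $1$. We define
$$\cH=(\fb:{\cal I}_\Delta)\cdot\cH_0^{\mu+1},\qquad\ell=\max(1,(\mu+1)\nu).$$
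On $Z_n$ the morphisms $\Gamma_n$ and $\Delta$ agree, and ${\rm ev}_n$ sends $c_{i,(j,l)}$ to $\lambda_i(\omega_{jl})$, where $\omega_{jl}=\sigma_j\cdot(\varphi_n(f^{n*}\sigma_l)-\sigma_l)$.

1. Let ${\cal I}_n$ be the ideal of $Z_n$ and put $b=\ord_\gamma{\cal I}_n<\infty$. Since $(\fb:{\cal I}_\Delta){\cal I}_\Delta\subset\fb$, it is enough to prove
\begin{equation}
b\le(\mu+1)\,\ord_\gamma{\rm ev}_n(\cH_0)+\mu\cdot\ord_\gamma H.
\label{goal}
\end{equation}
We may assume that $\gamma$ is centered at a point $x\in Z_n$. We have $\ord_\gamma H\ge\alpha=\ord_\gamma\fm_x$, so we may also assume $\alpha<b$.

The restriction of $f^n$ to $Z_n$ is the inclusion. Hence $\sigma$ and $\varphi_n(f^{n*}\sigma)$ have the same image under the surjection $\cP^\mu\to\cP^\mu_{Z_n}$, for every local section $\sigma$. It follows that $\cB\to\cP^\mu_{Z_n}$ is surjective and kills the $\omega_{jl}$.

Let $Q=\cP^\mu_{Z_n}\otimes k[\tau]/(\tau^b)$ and let $Q'\subset Q$ be the $k[[\tau]]$-submodule generated by the $\sigma_i$. By (\ref{dual}), we have $\theta Q\subset Q'$, and the columns of the matrix $(\lambda_i(\omega_{jl}))$ are relations among the generators of $Q'$. Let $\beta_0$ be the least order along $\gamma$ of its minors of size $\nu$, and put $\beta=\min(b,\beta_0+\ord_\gamma\theta)$. Then $\ord_\gamma{\rm ev}_n(\cH_0)\ge\beta$, and (\ref{goal}) is clear if $\beta=b$. Otherwise, the theory of elementary divisors shows that $\tau^{\beta_0}Q'$ is generated by $\mu$ elements. So is its submodule $\tau^\beta Q$, and Lemma \ref{local} gives (\ref{goal}).

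2. Put $P=\cO_{X,x_0}/\fm_{x_0}^{\mu+1}$ and let $h$ be the endomorphism of $P$ induced by $f^n$. By Lemma \ref{stable}, the image of $h$ is the fiber $P'\subset P$ of $\cB$, and $h$ is bijective on $P'$. The ring homomorphism $(h|_{P'})^{-1}\circ h\colon P\to P'$ is surjective and commutes with $h$. So $P'/P'(h-1)P'$ is a quotient of $P/P(h-1)P=\cO_{Z_n,x_0}/\fm_{x_0}^{\mu+1}$ and has dimension at most $\mu$. Up to the factor $\theta(x_0)$, the matrix $(\lambda_i(\omega_{jl}))$ at $x_0$ is a presentation of this vector space. Hence one of its minors of size $\nu$ is non-zero. We lift $\theta$ times the corresponding minor of $(c_{i,(j,l)})$ to a section $g_0$ of $\cH_0$ and put $g=g_0^{\mu+1}$. It lies in $\cH_\eta$ because $\fb={\cal I}_\Delta$ at $\eta$.
\qed

\section{The lower bound}\label{saux}

We study the closure of the jets of the iterates in Section \ref{ssclo}. In Section \ref{ssaux} we construct the auxiliary section and prove the main theorem. Section \ref{sscor} gives the consequences.

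We fix an admissible subset $U$ and a subset $V\subset U$ as in Corollary \ref{free}. By Lemma \ref{cycle}, we fix a periodic closed point $x_0$ whose cycle lies in $V$, and we let $m$ be its period.

Let $e\ge0$ and let ${\cal N}$ be an infinite set of positive multiples $n$ of $m$ with $\ord_pn\le e$. By Lemma \ref{shub}, we choose $\mu$ such that ${\rm length}\ \cO_{Z_n,x_0}\le\mu$ for all $n\in{\cal N}$. We use $\cB$, $U'$, $\cA$, $\ell$ and $\cH$ from Section \ref{sspol} for this $\mu$ and $x_0$. Finally, we fix a non-principal ultrafilter on ${\cal N}$. The words ``almost all $n$'' refer to it.

\subsection{The closure of the jets}\label{ssclo}

Let $w\ge0$. For a section $P$ of $\cA$ on a non-empty open subset, ${\rm ev}_{n-w}(P)$ is an element of $K$ for all large $n$, by Corollary \ref{dense}. This defines a ring homomorphism from $\cA$ to the constant sheaf given by the ultrapower of $K$, which is a field. By the same corollary it is injective on $\cO_{X\times X}$, so it factors through the generic fiber of $\cA$.

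Let $\cS_w$ be its image and $\cS_{w,t}\subset\cS_w$ be the image of $\cA_t$. Then $\cS_w$ is a quasi-coherent algebra of finite type whose spectrum is integral, and $\cS_{w,t}$ is coherent and torsion free. The kernel of $\cA\to\cS_w$ is locally finitely generated. Hence ${\rm ev}_{n-w}$ factors through $\cS_w$ for almost all $n$.

We put $\psi_w=1\times f^w$. The map $\varphi_w$ on the second factor defines $\psi_w^*\cA_t\to\cA_t$. Under this map we have ${\rm ev}_{n-w}(\psi_w^*P)={\rm ev}_n(P)$. So it induces
\begin{equation}
\psi_w^*\cS_{w',t}\to\cS_{w'+w,t}
\label{shift}
\end{equation}
for every $w'\ge0$. It is surjective at the points whose second projection lies in $U_\infty$, and on $X\times U'$ if $w=1$.

\begin{lm}\label{flat}
{\rm 1.} The rank $\rho(t)$ of $\cS_{w,t}$ is independent of $w$.

{\rm 2.} The sheaf $\cS_{0,t}$ is free at $(x_0,x_0)$, and hence at $\eta$, for every $t$.
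\end{lm}

{\it Proof.}
On $U'$, the inverse transpose of $\varphi$ is an isomorphism $f^*\cB^\vee\to\cB^\vee$. It defines an isomorphism $(f\times1)^*\cA_t\to\cA_t$ on $U'\times X$. From $\varphi_{j+1}=\varphi\circ f^*\varphi_j$ we obtain
${\rm ev}_{j+1}((f\times1)^*P)=f^*{\rm ev}_j(P)$.
Together with (\ref{shift}), this gives surjections
$$(f\times1)^*\cS_{w+1,t}\to\cS_{w,t}\ \text{ on }U'\times X,\qquad
(1\times f)^*\cS_{w,t}\to\cS_{w+1,t}\ \text{ on }X\times U'.$$
This proves 1. Since $f$ is flat on $U'$, both sources are torsion free, so both surjections are isomorphisms. Composing them, we get $(f\times f)^*\cS_{0,t}\simeq\cS_{0,t}$ on $U'\times U'$. Now 2 follows from Corollary \ref{free}.
\qed

The residue field of $\eta$ is $K$. The next lemma is the point where the information at $x_0$ reaches $\eta$.

\begin{lm}\label{gain}
There exist $g\in\cH_\eta$ and $0<c_0<1$ with the following property. For integers $1\le j\le M$ and $t=2M\ell$, the image of $g^j\cS_{0,t-j\ell}$ in $\cS_{0,t}\otimes\kappa(\eta)$ has dimension at least $c_0\rho(t)$.
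\end{lm}

{\it Proof.}
Let $W={\rm Spec}\ \cS_0$. It is an integral scheme of finite type dominating $X\times X$. Let $\delta$ be the dimension of the generic fiber. Since $\rho$ is the Hilbert function of this affine variety, we have $\rho(t)\le C\binom{t+\delta}\delta$ for some $C>1$.

Choose one $n\in{\cal N}$ with $n>j_1$ such that ${\rm ev}_n$ factors through $\cS_0$, and take $g$ from Proposition \ref{operator}.2. Evaluation at $x_0$ is a point of $W$ over $(x_0,x_0)$ at which $g\neq0$. By Lemma \ref{flat}.2, $W$ is flat over $X\times X$ at this point. So the point has a generization over $\eta$, and $g$ is not identically zero on some reduced irreducible component $T$ of the fiber $W_\eta$.

We have $\dim T\ge\delta$. The domain $\cO(T)$ is generated by the image of $\cS_{0,1}$, so this image contains $\delta$ algebraically independent elements. Multiplication by $g^j$ is injective on $\cO(T)$, and $t-j\ell\ge t/2$. Hence the image of $g^j\cS_{0,t-j\ell}$ in $\cO(T)$ has dimension at least
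$\binom{t/2+\delta}\delta\ge2^{-\delta}\binom{t+\delta}\delta$.
We put $c_0=2^{-\delta}/C$.
\qed

\subsection{The auxiliary section}\label{ssaux}

\begin{pr}\label{aux}
There exist $\varepsilon>0$ and integers $M\ge1$ and $a\ge0$ with the following property. For almost all $n\in{\cal N}$, there are an integer $b_n\le(1-\varepsilon)Mq^n+a$ and a non-zero section of
$$\bigl(\fb_n+{\rm ev}_n(\cH)\bigr)^M\otimes L^{b_n}.$$
\end{pr}

{\it Proof.}
Put $N_M=\binom{M+d-1}d$. With $c_0$ from Lemma \ref{gain}, we choose $\varepsilon>0$ small and then $M$ large so that
\begin{equation}
(1-\varepsilon)^d(L^d)\frac{M^d}{d!}>\bigl((L^d)-c_0\bigr)N_M.
\label{choice}
\end{equation}
We put $t=2M\ell$, $\rho=\rho(t)$ and
$$\cK_0=\sum_{j=0}^M\fb^{M-j}\cH^j\cS_{0,t-j\ell}\subset\cS_{0,t}.$$
Let $X_K$ be the generic fiber of the first projection $X\times X\to X$. The point $\eta$ is a smooth $K$-rational point of $X_K$, with maximal ideal $\fb_\eta$. We filter the free module $(\cS_{0,t})_\eta$ by the powers of $\fb_\eta$. Applying Lemma \ref{gain} with $j=M-i$ to the $i$-th graded piece for $0\le i<M$, we obtain
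\begin{equation}
\dim_K(\cS_{0,t}/\cK_0)_\eta\le(1-c_0)\rho N_M.
\label{col0}
\end{equation}

For $w\ge0$, let $\fb^{(w)}$ be the ideal generated by $\psi_w^*\fb$. Let $\cK_w\subset\cS_{w,t}$ be the sum of $(\fb^{(w)})^M\cS_{w,t}$ and the image of $\psi_w^*\cK_0$ under (\ref{shift}). Since $\psi_w\circ\Gamma_{n-w}=\Gamma_n$, we have
\begin{equation}
{\rm ev}_{n-w}(\cK_w)\subset\bigl(\fb_n+{\rm ev}_n(\cH)\bigr)^M
\label{incl}
\end{equation}
for almost all $n$.

Choose $a_0\ge0$ such that $\cB\otimes L^{a_0}$ is globally generated. Then $\cS_{w,t}\otimes L^{a_0t}$ is globally generated on $X_K$. By Lemma \ref{flat}.1, the restriction of $\cS_{w,t}$ to $X_K$ contains a subsheaf $\cS'\simeq(L^{-a_0t})^{\oplus\rho}$. We estimate the colength of $\cS'\cap\cK_w$ in $\cS'$.

On $X_K$, the ideal $\fb^{(w)}$ defines the fiber of $\pi f^w\colon X_K\to{\mathbf P}^d_K$ over the rational point $\pi(\eta)$. The morphisms $f^w$ and $\pi f^w$ are flat over $\eta$ and $\pi(\eta)$ respectively, because these points lie over the generic points of $X$ and ${\mathbf P}^d$. So $\cO_{X_K}/(\fb^{(w)})^M$ has dimension $(L^d)q^{wd}N_M$, and its part supported on $\psi_w^{-1}(\eta)$ has dimension $q^{wd}N_M$.

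Away from $\psi_w^{-1}(\eta)$, the sheaf $\cS'/(\cS'\cap\cK_w)$ is a quotient of $\cS'/(\fb^{(w)})^M\cS'$. On $\psi_w^{-1}(\eta)$, it is a subsheaf of $\cS_{w,t}/\cK_w$, which is a quotient of $\psi_w^*(\cS_{0,t}/\cK_0)$ by the surjectivity of (\ref{shift}). Adding the two contributions and using (\ref{col0}), we get
$$\dim_K\cS'/(\cS'\cap\cK_w)\le\rho\,q^{wd}\bigl((L^d)-c_0\bigr)N_M.$$
On the other hand, for $s=\lfloor(1-\varepsilon)Mq^w\rfloor$ and $w\to\infty$, we have
$$h^0(X_K,\cS'\otimes L^s)=\rho\cdot h^0(X,L^{s-a_0t})\sim\rho\,q^{wd}(1-\varepsilon)^d(L^d)\frac{M^d}{d!}.$$
By (\ref{choice}), we can fix $w$ such that $\cK_w\otimes L^s$ has a non-zero section on $X_K$. Clearing denominators in the first variable, we obtain a non-zero section $P$ of $\cK_w\otimes(L^a\boxtimes L^s)$ on $X\times X$, for some $a\ge0$.

By the definition of $\cS_w$, the section ${\rm ev}_{n-w}(P)$ of $L^{a+sq^{n-w}}$ is non-zero for almost all $n$. It lies in the required ideal by (\ref{incl}).
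\qed

\begin{thm}\label{main}
Let $m$ be the period of $x_0$. For every $e\ge0$, there exists $c>0$ such that $a_n\ge cq^n$ for all positive multiples $n$ of $m$ with $\ord_pn\le e$.
\end{thm}

{\it Proof.}
Otherwise there is an infinite set ${\cal N}$ of such integers along which $a_n/q^n\to0$. We apply Proposition \ref{aux} to ${\cal N}$ and call $G_n$ the section it provides. Let $H_n$ be a non-zero section of $L^{a_n}$ vanishing on $\Fix(f^n)$. By Proposition \ref{operator}.1, we have
$$\ord_\gamma\bigl(G_nH_n^{\mu M}\bigr)\ge M\cdot\ord_\gamma\fb_n$$
for almost all $n$ and every arc with $\ord_\gamma\fb_n<\infty$. Lemma \ref{bezout}.2 gives
$$(1-\varepsilon)Mq^n+a+\mu Ma_n\ge Mq^n(1+q^{-n})^{1-d}$$
for infinitely many $n\in{\cal N}$. Dividing by $Mq^n$ and passing to the limit, we obtain $1-\varepsilon\ge1$, a contradiction.
\qed

\subsection{Counting and equidistribution}\label{sscor}

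For $e\ge\ord_pm$, let ${\cal N}_e$ be the set of positive multiples $n$ of $m$ with $\ord_pn\le e$. We write $u_n\asymp v_n$ if $u_n/v_n$ lies between two positive constants for the large $n$ under consideration.

\begin{cor}\label{count}
{\rm 1.} There exists $c>0$ such that $\sharp\Fix(f^n)\ge cq^{dn}$ for all $n\in{\cal N}_e$.

{\rm 2.} For $n\in{\cal N}_e$, the number of cycles of exact length $n$ is $\asymp q^{dn}/n$.

{\rm 3.} For all integers $n$, the number of periodic points of period at most $n$ is $\asymp q^{dn}$. The radius of convergence of $\zeta_f$ is $q^{-d}$.
\end{cor}

{\it Proof.}
1. The set $\Fix(f^n)$ contains $x_0$. By the definition of $a_n$, the restriction of $H^0(X,L^{a_n-1})$ to this set is injective. So $\sharp\Fix(f^n)\ge h^0(X,L^{a_n-1})$, and we apply Theorem \ref{main}.

2. Lemma \ref{bezout}.1 gives $\sharp\Fix(f^j)=O(q^{dj})$ for all $j$. So the points whose period is a proper divisor of $n$ number $O(q^{dn/2})$, and 1 applies.

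3. The upper bound follows from $\sharp\Fix(f^j)=O(q^{dj})$. Of two consecutive positive multiples of $m$, at least one lies in ${\cal N}_e$. This and 1 give the lower bound, and show that $\log\zeta_f$ has radius of convergence $q^{-d}$. The series $\zeta_f$ has the same radius, because $\log\zeta_f$ has non-negative coefficients.
\qed

Now let $F$ be the function field of a smooth projective curve over a field of characteristic $p$ and let $k$ be an algebraic closure of $F$. Assume that $(X,f,L)$ comes from a polarized system $(X_F,f,L)$ over $F$. For a place $v$ of $F$, let $\mu_v$ be the canonical probability measure on the Berkovich space $X_v^{\rm an}$. Faber \cite{Fb} and Gubler \cite{Gu} proved the following. If a net of points of canonical height zero eventually avoids every proper closed subset of $X_F$, then the uniform measures on their Galois orbits converge weakly to $\mu_v$.

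\begin{cor}\label{equi}
The uniform probability measures on the sets $\Fix(f^n)$ converge weakly to $\mu_v$ as $n\to\infty$ in ${\cal N}_e$.
\end{cor}

{\it Proof.}
Let $u$ be a continuous function on $X_v^{\rm an}$ and let $\varepsilon>0$. There is a proper closed subset $Y\subset X_F$ such that the average of $u$ over the Galois orbit of any periodic point outside $Y$ is within $\varepsilon$ of $\int u\,d\mu_v$. Indeed, periodic points have canonical height zero, and a counterexample for each $Y$ would give a net contradicting the theorem just quoted. The set $\Fix(f^n)$ is a union of Galois orbits. By Lemma \ref{bezout}.1 and Corollary \ref{count}.1, the proportion of its points lying on $Y$ is $O(q^{-n})$.
\qed

\end{document}
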